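# Adaptive estimation of stationary Gaussian fields without spectral assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We observe $n\ge1$ copies of a stationary Gaussian field on a torus with $N$ sites, and estimate the regression of one site on all the others. Verzelen's oracle inequality for neighborhood selection has a remainder of order $\rho^2\varphi_{\max}(\Sigma)|m|/(nN)$. Here $m$ is a neighborhood, $\rho$ is a tuning parameter, and the largest covariance eigenvalue $\varphi_{\max}(\Sigma)$ must be known. We construct a fully data-driven estimator whose oracle inequality has leading constant $1+\varepsilon$ and remainder of order $\sigma^2|m|/(nN)$, where $\sigma^2$ is the conditional variance. It holds for every nonsingular stationary covariance, even when $n=1$, and for neighborhoods of size up to order $nN/\log N$. This settles the question of adaptation to $\varphi_{\max}(\Sigma)$. Together with a matching lower bound, it gives the minimax risk over the entire parameter set of a Gaussian Markov random field.

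## 1. Introduction

### 1.1 Setting

Let $\Lambda$ be a finite abelian group of order $N$, for example the $p\times p$ torus. We observe $n$ independent copies of a centered stationary Gaussian field $(X_t)_{t\in\Lambda}$ with nonsingular covariance $\Sigma$. Write

$$\mathbb E[X_0\mid X_t,\ t\ne0]=\sum_t\theta(t)X_t,\qquad \sigma^2=\operatorname{Var}(X_0\mid X_t,\ t\neq0).$$

The parameter $\theta$ lies in the space $\Theta$ of even real functions on $\Lambda$ that vanish at $0$. For a character $\omega$ of $\Lambda$, put

$$\lambda_\theta(\omega)=1-\sum_t\theta(t)\omega(t).$$

Let $\operatorname{av}$ denote the average over all characters, so that $\operatorname{av}\lambda_\theta=1$. The eigenvalues of $\Sigma$ are $f(\omega)=\sigma^2/\lambda_\theta(\omega)$. The parameter set is $\Theta^+=\{\theta\in\Theta:\lambda_\theta>0\}$. Note that

$$\sigma^2\le\operatorname{Var}(X_0)\le\varphi_{\max}(\Sigma).$$

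As in [V1, V2], the loss is the excess prediction (kriging) error

$$l(\theta',\theta)=\sigma^2\operatorname{av}\frac{(\lambda_{\theta'}-\lambda_\theta)^2}{\lambda_\theta}=\operatorname{av}(f\lambda_{\theta'}^2)-\sigma^2. \tag{1}$$

A *neighborhood* is a symmetric set $m\subset\Lambda\setminus\{0\}$. Let $\Theta_m$ and $\Theta_m^+$ consist of the elements of $\Theta$ and $\Theta^+$ supported on $m$. A bar denotes closure. Put

$$D_m=|m|+1,\qquad \rho(\theta')=\max_\omega\lambda_{\theta'}(\omega).$$

If $\theta'\in\overline{\Theta_m^+}$, then $|\theta'(t)|\le\operatorname{av}\lambda_{\theta'}=1$ for all $t$. Hence $1\le\rho(\theta')\le D_m$.

### 1.2 Previous results

The main theorem of [V1] and its technical appendix [V2] is Theorem 3.1. We quote it in the form given in [V3]. On the $p\times p$ torus, let $\mathcal M$ be a collection of discs and fix $\rho>2$. Let $\theta_{m,\rho}$ be the best approximation to $\theta$ among those $\theta'\in\overline{\Theta_m^+}$ with $\rho(\theta')\le\rho$. A penalized conditional least squares estimator then satisfies

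$$\mathbb E\,l(\widetilde\theta_\rho,\theta)\le L\min_{m\in\mathcal M}\Big\{l(\theta_{m,\rho},\theta)+\rho^2\varphi_{\max}(\Sigma)\frac{D_m}{nN}\Big\}. \tag{2}$$

Its penalty involves the unknown $\varphi_{\max}(\Sigma)$. The same work proves a minimax lower bound of order $\sigma^2|m|/(nN)$ when $\dim\Theta_m\le\sqrt{nN}$ (see the proof of Lemma 8.5 in [V2]).

The ratio $\varphi_{\max}(\Sigma)/\sigma^2$ between these bounds is unbounded already for the four-nearest-neighbor model. Section 7.2 of [V1] leaves adaptation to $\varphi_{\max}(\Sigma)$ open. The sequel [V3] suggests that the dependence on $\rho$ is not sharp, and proposes a data-driven penalty with a partial justification. I know of no later improvement of (2).

There are results without spectral assumptions for related problems. Misra, Vuffray and Lokhov [MVL] and Kelner, Koehler, Meka and Moitra [KKMM] recover Gaussian graphs without condition number bounds, but need a growing number of replicates. Baraud and Chen [BC] and Chen [C] prove oracle inequalities for regression in exponential families, in Hellinger loss and with a logarithmic factor. That loss is bounded and does not control (1).

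### 1.3 New results

Let $r$ be the number of real characters of $\Lambda$, and put

$$M=nN\ \text{ if }n\ge2,\qquad M=N/r\ \text{ if }n=1.$$

On a $k$-dimensional torus $r\le2^k$. In the setting of (2), therefore, $nN/4\le M\le nN$. Below, $c,c',C,C'$ are positive universal constants.

**Theorem 1.** *Let $\mathcal M$ be any nested collection of neighborhoods containing $\varnothing$, and let $0<\varepsilon\le1$. There is an estimator $\widehat\theta\in\overline{\Theta^+}$, depending only on the data, $\mathcal M$ and $\varepsilon$, with the following property. For every $\theta\in\Theta^+$ and $\sigma^2>0$,*

$$\mathbb E\,l(\widehat\theta,\theta)\le(1+\varepsilon)\,l(\theta',\theta)+\frac C{\varepsilon^4}\,\frac{\sigma^2D_m}M \tag{3}$$

*holds for $(m,\theta')=(\varnothing,0)$, and for all $m\in\mathcal M$ and $\theta'\in\overline{\Theta_m^+}$ such that*

$$D_m\log(e\rho(\theta'))\le c\,\varepsilon^5M. \tag{4}$$

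Condition (4) concerns only the comparison point $\theta'$. Nothing is assumed about the true field.

**Corollary 2.** *The same estimator satisfies the following for every $m\in\mathcal M$.*

*(a) If $D_m\log(eD_m)\le c\varepsilon^5M$, then (3) holds for every $\theta'\in\overline{\Theta_m^+}$. In particular,*

$$\sup_{\theta\in\Theta_m^+}\mathbb E\,l(\widehat\theta,\theta)\le C\varepsilon^{-4}\sigma^2D_m/M.$$

*(b) With no size condition, for all $\theta\in\Theta^+$ and $\theta'\in\overline{\Theta_m^+}$,*

$$\mathbb E\,l(\widehat\theta,\theta)\le(1+\varepsilon)\,l(\theta',\theta)+\frac{C'}{\varepsilon^5}\operatorname{Var}(X_0)\log(e\rho(\theta'))\frac{D_m}M .$$

Part (b) improves (2) for every $m$ and every $\rho$ at once. Under (4), both spectral factors in (2) disappear.

The isotropic version of (2) is improved in the same way. If $\theta$ is isotropic, averaging $\widehat\theta$ over the eight symmetries of the square does not increase the loss. Also, $|m|$ is at most eight times the isotropic dimension.

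The next result removes the restriction $\dim\Theta_m\le\sqrt{nN}$ from the lower bound.

**Theorem 3.** *For every $\Lambda$, $n$, $\sigma^2$ and neighborhood $m$,*

$$\inf_{\widehat\theta}\ \sup_{\theta\in\Theta_m:\ 1/2\le\lambda_\theta\le3/2}\mathbb E\,l(\widehat\theta,\theta)\ge c'\,\frac{\sigma^2|m|}{nN}.$$

Thus, on tori of fixed dimension and in the range of Corollary 2(a), the minimax risk over the **whole** of $\Theta_m^+$ has order $\sigma^2|m|/(nN)$. One estimator attains it for all such $m\in\mathcal M$.

Our estimator is an average of fitted models and need not have small support. For $n=1$ this is unavoidable, and so is some size condition in Theorem 1.

**Proposition 4.** *Take the $p\times p$ torus with $p\ge3$, and let $n=1$ and $\sigma^2=1$. Let $\widehat\theta$ be any $\Theta$-valued estimator.*

*(a) If its risk is bounded on the four-nearest-neighbor model, then at $\theta=0$ we have $l(\widehat\theta,0)\ge1/|\operatorname{supp}\widehat\theta|$ almost surely.*

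*(b) Its maximal risk over $\Theta^+$ is infinite.*

By (a) and Jensen's inequality, a uniform risk of order $1/N$ forces an expected support of order $N$. I do not know whether the logarithm in (4) is necessary. The numerical constants below are large and have not been optimized.

### 1.4 Method

The loss (1) weights frequencies by $1/\lambda_\theta$, which can be arbitrarily large. We avoid comparing empirical and true quadratic forms uniformly. Instead, we fit penalized least squares on a random fraction $q$ of the periodogram. The quadratic term of the true risk, multiplied by the penalty factor, is then exactly the derivative in $q$ of the expected optimal criterion. Averaging over $q$ makes it telescope. What remains can be controlled in a Hellinger-type distance, where no spectral constant appears.

Several ingredients are classical: multiplicative penalties for unknown variance [BGH], offset empirical processes [LRS], contraction with an offset [MZ], and the Margulis–Russo formula. Averaging over $q$ is in the spirit of online-to-batch conversion. Leaving the model to obtain distribution-free bounds has a precedent in linear regression [FW].

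## 2. The estimator in an exponential model

Let $I$ be a finite set with weights $0<w_i\le h$ such that $\sum_iw_i\le1$. Write $\langle u\rangle=\sum_iw_iu_i$. Products and quotients of vectors are coordinatewise. A *density* is a vector $u\ge0$ with $\langle u\rangle=1$.

We observe independent exponential variables $T_i$ with unknown means $f_i>0$. The risk of a density is $R(u)=\langle fu^2\rangle$. Put $R_*=1/\langle1/f\rangle$ and $\lambda=R_*/f$. Then $\lambda$ is a density, and for every density $u$,

$$R(u)-R_*=R_*\langle(u-\lambda)^2/\lambda\rangle.$$

Fix $0<\eta\le1/150$ and set

$$K=10^5\eta^{-4},\qquad a=\eta/K,\qquad \mathcal D=\{D\in\{2,4,8,\dots\}:Dh\le a\},\qquad \kappa_D=KDh.$$

Thus $\kappa_D\le\eta$ for $D\in\mathcal D$. Let $(S_D)_{D\in\mathcal D}$ be increasing linear subspaces of $\mathbb R^I$ such that

$$\|u\|_\infty^2\le D\langle u^2\rangle\qquad(u\in S_D). \tag{5}$$

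Every density in $S_D$ satisfies $\|u\|_\infty\le D$, since $\langle u^2\rangle\le\|u\|_\infty$. Define the compact set

$$\mathcal U=\{(D,u):D\in\mathcal D,\ u\in S_D\text{ a density},\ \|u\|_\infty\le\rho_D\},\qquad \rho_D=e^{a/(Dh)},$$

and assume it is nonempty. For $x\in[0,\infty)^I$, let

$$V(x)=\min_{(D,u)\in\mathcal U}(1+\kappa_D)\langle xu^2\rangle. \tag{6}$$

Choose minimizers measurably, for example lexicographically. The estimator is constructed as follows.

1. Independently of $T$, draw $q$ uniformly from $[\eta,1]$. Given $q$, draw independent Bernoulli$(q)$ variables $B_i$, and put $b=B/q$.
2. Let $(\widetilde D,\widetilde u)$ be the minimizer in (6) at $x=BT$.
3. Average over this auxiliary randomness and normalize:

$$z=\mathbb E[\,b\,\widetilde u\mid T\,],\qquad \widehat u=z/\langle z\rangle.$$

**Theorem 5.** *The density $\widehat u$ is well defined. For every $f$ and every $(D_0,v)\in\mathcal U$,*

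$$\mathbb E R(\widehat u)-R_*\le(1+150\eta)\big[R(v)-R_*+\kappa_{D_0}R_*\big].$$

In Sections 3 and 4 we fix $(D_0,v)\in\mathcal U$ and write $\kappa_0=\kappa_{D_0}$. With the convention $0/0=0$, put

$$\phi(u)=\frac{(u-v)^2}{u+v},\qquad \Delta(u)=\langle\phi(u)\rangle.$$

For densities, $\Delta(u)\le2$. Suprema in these two sections are over $(D,u)\in\mathcal U$ unless indicated otherwise.

## 3. Two maximal inequalities

Let $L=(L_i)$ have independent coordinates with density $e^{-|t|}/2$. Then $\mathbb EL_i^2=2$, and $\mathbb Ee^{sL_i}=(1-s^2)^{-1}\le e^{2s^2}$ for $|s|\le1/2$. We use the Poincaré inequality for this product measure [BL]: for locally Lipschitz $G$,

$$\operatorname{Var}G(L)\le4\,\mathbb E|\nabla G(L)|^2, \tag{7}$$

where $|\cdot|$ is the Euclidean norm.

**Lemma 6.** *If $0<\delta\le1$ and $a\le\delta^2/32$, then*

$$\mathbb E\sup\Big(\langle L(u-v)\rangle-2\delta\Delta(u)-\frac{29Dh}\delta\Big)_+\le\frac{322D_0h}\delta .$$

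*Proof.* Let $\Pi_D$ be the orthogonal projection onto $S_D$ in $L^2(w)$. For a given $D$, write $g=\Pi_DL$ and $y=\Pi_Dv-v$. Define

$$Q_D=\langle vg^2\rangle,\qquad H_D=\langle(\rho_D+v)(|g|-\delta)_+\rangle,\qquad J_D=\langle Ly\rangle^2/\langle y^2\rangle,$$

with $J_D=0$ if $y=0$. In particular, $J_D=0$ for $D\ge D_0$.

**Step 1: a deterministic bound.** For $(D,u)\in\mathcal U$,

$$\langle L(u-v)\rangle=\langle g(u-v)\rangle+\langle Ly\rangle.$$

Let $\bar g$ be $g$ clipped to $[-\delta,\delta]$. Since $u+v-\phi(u)=4uv/(u+v)\le4v$,

$$\bar g(u-v)\le\frac\delta2\phi(u)+\frac{\bar g^2(u+v)}{2\delta}\le\delta\phi(u)+\frac2\delta vg^2 .$$

Also $|u-v|\le\rho_D+v$. Hence $\langle g(u-v)\rangle\le\delta\Delta(u)+2Q_D/\delta+H_D$.

Suppose that $D<D_0$ and $\|v\|_\infty\le\|u\|_\infty$. Then $u+v\le2D$, so

$$\langle y^2\rangle\le\langle(u-v)^2\rangle\le2D\Delta(u).$$

This gives $\langle Ly\rangle\le\delta\Delta(u)+DJ_D/(2\delta)$. In this case, and also when $D\ge D_0$, we obtain

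$$\langle L(u-v)\rangle\le2\delta\Delta(u)+\frac2\delta Q_D+H_D+\frac{DJ_D}{2\delta}. \tag{8}$$

In the remaining case, $D<D_0$ and $\|u\|_\infty<\|v\|_\infty$. Then $(D_0,u)\in\mathcal U$, so (8) holds with $D_0$ in place of $D$. The supremum in the lemma is therefore at most

$$\frac{29D_0h}\delta+\sum_{D\in\mathcal D}\Big[\frac2\delta(Q_D-6Dh)_++\Big(H_D-\frac{17Dh}\delta\Big)_++\frac{DJ_D}{2\delta}\Big]. \tag{9}$$

Since $\mathbb EJ_D\le2h$ and $\sum_{D<D_0}D\le D_0$, the terms in $J_D$ contribute at most $D_0h/\delta$ in expectation.

**Step 2: the terms $Q_D$.** Put $x=Dh$. Take an orthonormal basis $(e_k)$ of $S_D$ and let $P_{ij}=\sum_ke_k(i)e_k(j)$. By (5), $\sum_jw_jP_{ij}^2=P_{ii}\le D$ and $|P_{ij}|\le D$. With $c_{ij}=P_{ij}w_j$, it follows that

$$g_i=\sum_jc_{ij}L_j,\qquad |c_{ij}|\le x,\qquad\sum_jc_{ij}^2\le x. \tag{10}$$

In particular, $\mathbb EQ_D\le2x$.

As a function of $L$, $\sqrt{Q_D}$ is a seminorm, and $Q_D\le D_0\langle L^2\rangle\le D_0h|L|^2$. Put $W=\sqrt{Q_D}-\mathbb E\sqrt{Q_D}$. Applying (7) to $W$ and then to $W^2$ gives

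$$\mathbb EW^2\le4D_0h,\qquad\mathbb EW^4\le80(D_0h)^2.$$

We have $Q_D\le4x+2W^2$. The elementary inequality $(s-t)_+\le s^2/(4t)$, valid for $t>0$, yields

$$\mathbb E(Q_D-6x)_+\le\frac{\mathbb EW^4}{2x}\le\frac{40D_0^2h}D .$$

Use this for $D\ge D_0$, and use $\mathbb EQ_D\le2Dh$ for $D<D_0$. We obtain

$$\sum_D\mathbb E(Q_D-6Dh)_+\le82D_0h.$$

**Step 3: the terms $H_D$.** Put $s_D=\delta^2/(16x)$. The assumption on $a$ gives $s_D\ge2$ and $\rho_D^2\le e^{s_D}$. With $t=\delta/(4x)$, (10) implies

$$\mathbb Ee^{t(\pm g_i-\delta)}\le e^{2t^2x-t\delta}=e^{-2s_D}.$$

Consequently,

$$\mathbb P(|g_i|>\delta)\le2e^{-2s_D},\qquad\mathbb E(|g_i|-\delta)_+\le\frac{8x}\delta e^{-2s_D}.$$

Since $\langle\rho_D+v\rangle\le2\rho_D$, we get $\mathbb EH_D\le16x/\delta$.

Almost everywhere, the derivative of $H_D$ in $L_j$ is $w_j$ times the $j$th coordinate of $\Pi_D[(\rho_D+v)\operatorname{sign}(g)\mathbf 1_{|g|>\delta}]$. Therefore

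$$|\nabla H_D|^2\le h\langle(\rho_D+v)^2\mathbf 1_{|g|>\delta}\rangle.$$

Moreover, $\langle(\rho_D+v)^2\rangle\le\rho_D^2+2\rho_D+D_0\le4\rho_D^2D_0$. By (7), $\operatorname{Var}H_D\le32D_0he^{-s_D}$. Hence

$$\mathbb E\Big(H_D-\frac{17x}\delta\Big)_+\le\frac{\delta\operatorname{Var}H_D}{4x}\le\frac{128D_0h}\delta\,s_De^{-s_D}.$$

The numbers $s_D$ are at least $2$ and form a geometric progression of ratio $1/2$. So $\sum_Ds_De^{-s_D}\le\sum_D1/s_D\le1$.

Altogether, the expectation of (9) is at most $(29+164+128+1)D_0h/\delta$. ∎

**Lemma 7.** *Fix $q\in[\eta,1]$. Let $Y=b$ or $Y=b\xi$, where the $\xi_i$ are independent standard exponentials, independent of $B$. Let $\psi(u)=(\psi_i(u_i))_i$, where each $\psi_i$ is $3$-Lipschitz on $[0,\infty)$ and $\psi_i(v_i)=0$. Then*

$$\mathbb E\sup\Big(\langle(1-Y)\psi(u)\rangle-\eta\Delta(u)-\frac\eta4\kappa_D\Big)_+\le\frac\eta4\kappa_0 .$$

*Proof.* Write the supremum as $\Phi(1-Y)$. The function $\Phi$ is convex and $\mathbb E[b\xi\mid b]=b$, so it suffices to treat $Y=b\xi$. Let $Y'$ be an independent copy of $Y$, and let $\epsilon$ be an independent vector of Rademacher signs. Convexity and symmetry give

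$$\mathbb E\Phi(1-Y)\le\mathbb E\Phi(\epsilon(Y'-Y))\le\mathbb E\Phi(2\epsilon Y).$$

We use contraction with an offset. Let $F$ be $\ell$-Lipschitz, let $\epsilon_1$ be a Rademacher sign, and let $(A_s)$ and $(t_s)$ be bounded families of reals. Then

$$\mathbb E\sup_s\{A_s+\epsilon_1F(t_s)\}\le\tfrac12\sup_{s,s'}\{A_s+A_{s'}+\ell|t_s-t_{s'}|\}=\mathbb E\sup_s\{A_s+\epsilon_1\ell t_s\}.$$

Represent the positive part by one extra index, with $u=v$ and zero offset. Conditionally on $(B,\xi)$, apply contraction to each coordinate in turn, with variable $u_i-v_i$ and Lipschitz constant $6w_i\xi_i/\eta$. Since $\epsilon\xi$ has the law of $L$,

$$\mathbb E\Phi(2\epsilon Y)\le\mathbb E\sup\Big(\frac6\eta\langle L(u-v)\rangle-\eta\Delta(u)-\frac\eta4\kappa_D\Big)_+ .$$

Apply Lemma 6 with $\delta=\eta^2/12$. This is allowed because $a=10^{-5}\eta^5\le\delta^2/32$. The claim follows from

$$\frac6\eta\cdot2\delta=\eta,\qquad \frac6\eta\cdot\frac{29}\delta\le\frac6\eta\cdot\frac{322}\delta=23184\,\eta^{-3}\le\frac{\eta K}4. \qquad ∎$$

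## 4. Proof of Theorem 5

The argument applies to any measurable choice of minimizers. We may therefore rescale and assume $R_*=1$. Then $T=\xi/\lambda$, with independent standard exponentials $\xi_i$. Put

$$\gamma=(v-\lambda)^2/\lambda,\qquad\beta=\langle\gamma\rangle=R(v)-1.$$

Let $\mathbb E_q$ denote expectation with $q$ fixed, and let $F(q)=\mathbb E_qV(BT)$. Inserting $(D_0,v)$ in (6) gives

$$F(q)/q\le(1+\kappa_0)(1+\beta)\le1+(1+\eta)\beta+\kappa_0. \tag{11}$$

### Step 1: an exact identity

We claim that

$$F'(q)=\mathbb E_q\big[(1+\kappa_{\widetilde D})\langle b\,\widetilde u^2/\lambda\rangle\big]. \tag{12}$$

Fix all coordinates of $x$ except $x_i=t$, and call the resulting function $V_i(t)$. It is a minimum of affine functions with bounded nonnegative slopes, so it is concave and Lipschitz. The slope belonging to a minimizer $(D,u)$ is a supergradient. Hence $V_i'(t)=w_i(1+\kappa_D)u_i^2$ for almost every $t$. Because $T_i$ is exponential with mean $f_i$,

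$$\mathbb EV_i(T_i)-V_i(0)=\int_0^\infty V_i'(t)e^{-t/f_i}\,dt=f_i\,\mathbb EV_i'(T_i).$$

Differentiating the Bernoulli product measure in $q$ now gives

$$\begin{aligned}F'(q)&=\sum_i\big(\mathbb E_q[V(BT)\mid B_i=1]-\mathbb E_q[V(BT)\mid B_i=0]\big)\\&=\sum_iw_if_i\,\mathbb E_q[(1+\kappa_{\widetilde D})\widetilde u_i^2\mid B_i=1].\end{aligned}$$

Since $f=1/\lambda$ and $b=B/q$, this is (12).

### Step 2: a lower bound on the criterion

Put $\Psi(q)=\mathbb E_q[\Delta(\widetilde u)/8+\kappa_{\widetilde D}/4]\ge0$. We claim that for $q\in[\eta,1]$,

$$F(q)/q\ge1+\Psi(q)-5\beta-\kappa_0. \tag{13}$$

For $u\ge0$ we have, coordinatewise,

$$\frac{(u-\lambda)^2}\lambda+\gamma\ge(\sqrt u-\sqrt\lambda)^2+(\sqrt v-\sqrt\lambda)^2\ge\frac{(\sqrt u-\sqrt v)^2}2\ge\frac{\phi(u)}4 .$$

Thus $u^2/\lambda\ge A+\psi(u)$, where

$$A=2v-\lambda-\gamma,\qquad\psi(u)=2(u-v)+\phi(u)/4.$$

The derivative of $\phi_i$ is $1-4v_i^2/(u_i+v_i)^2\in[-3,1]$, so Lemma 7 applies to $\psi$. Also $\langle A\rangle=1-\beta$, and $\langle\psi(u)\rangle=\Delta(u)/4$ for every density $u$.

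Let $Y=b\xi$, and let $Z$ be the supremum in Lemma 7. For $(D,u)\in\mathcal U$, the quantity $\Gamma(u)=\langle Yu^2/\lambda\rangle$ satisfies

$$\Gamma(u)\ge\langle YA\rangle+\Delta(u)/8-\kappa_D/4-Z. \tag{14}$$

Next we bound the penalty term $\kappa_D\Gamma(u)$ from below. The AM–GM inequality gives $\frac98(\lambda-v)\le\lambda/8+3\gamma$, which is equivalent to $A\ge\frac78v-4\gamma$. Put $\nu=\langle(1-Y)v\rangle$. By (14) and $\kappa_D\le1$,

$$\big(\tfrac12-\Gamma(u)\big)_+\le Z+4\langle Y\gamma\rangle+\big(\tfrac78\nu-\tfrac18\big)_+\le Z+4\langle Y\gamma\rangle+2\nu^2.$$

Also $\kappa_D\Gamma(u)\ge\kappa_D/2-(\frac12-\Gamma(u))_+$. Adding this to (14) gives

$$(1+\kappa_D)\Gamma(u)\ge\frac{\Delta(u)}8+\frac{\kappa_D}4+\langle YA\rangle-4\langle Y\gamma\rangle-2Z-2\nu^2.$$

At $(\widetilde D,\widetilde u)$ the left side equals $V(BT)/q$. Finally,

$$\mathbb E_qY_i=1,\qquad \mathbb E_qZ\le\eta\kappa_0/4,\qquad\mathbb E_q\nu^2\le(2/\eta)h\langle v^2\rangle\le2D_0h/\eta\le\kappa_0/4.$$

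Taking expectations proves (13).

### Step 3: the risk of $z$

By (11), (12) and (13), averaging over $q$ gives

$$\mathbb E\langle b\,\widetilde u^2/\lambda\rangle\le\frac{F(1)-F(\eta)}{1-\eta}\le1+\frac{1+6\eta}{1-\eta}(\beta+\kappa_0). \tag{15}$$

Comparing (11) and (13) also gives $\Psi(q)\le7\beta+2\kappa_0$. Apply Lemma 7 with $Y=b$ and $\psi(u)=u-v$. Since $\mathbb E_q\langle(1-b)v\rangle=0$,

$$\mathbb E_q\langle(1-b)\widetilde u\rangle\le8\eta\Psi(q)+\eta\kappa_0/4\le56\eta(\beta+\kappa_0).$$

Because $\mathbb E[b_i\mid T]=1$, the Cauchy–Schwarz inequality gives $z_i^2\le\mathbb E[b_i\widetilde u_i^2\mid T]$. Hence

$$\begin{aligned}\mathbb E\langle(z-\lambda)^2/\lambda\rangle&\le\mathbb E\langle b\,\widetilde u^2/\lambda\rangle-1+2\,\mathbb E\langle(1-b)\widetilde u\rangle\\&\le\frac{1+118\eta}{1-\eta}(\beta+\kappa_0).\end{aligned} \tag{16}$$

### Step 4: normalization

Let $s=\langle z\rangle$. Use the same instance of Lemma 7, together with $\Delta\le2$ and $\kappa_D\le\eta$. For **every** value of $T$,

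$$1-s\le\mathbb E\sup\langle(1-b)u\rangle=\mathbb E\sup\langle(1-b)(u-v)\rangle\le2\eta+\eta^2/2\le3\eta. \tag{17}$$

So $\widehat u$ is well defined. Moreover,

$$\langle(\widehat u-\lambda)^2/\lambda\rangle=\frac{\langle(z-\lambda)^2/\lambda\rangle-(1-s)^2}{s^2}\le\frac{\langle(z-\lambda)^2/\lambda\rangle}{(1-3\eta)^2}.$$

The theorem follows from (16), since

$$\frac{1+118\eta}{(1-\eta)(1-3\eta)^2}\le\frac{1+118\eta}{1-7\eta}\le1+150\eta. \qquad ∎$$

**Computation.** The expectation defining $z$ can be replaced by an average over $\lceil1/h\rceil$ independent draws of $(q,B)$. Reject and redraw the whole batch if its average of $\sup\langle(1-b)u\rangle$ exceeds $4\eta$. This test does not involve the data.

Each supremum lies in $[1-1/\eta,1]$. By (17) and Chebyshev's inequality, rejection has probability at most $h\eta^{-4}\le\eta$. Before conditioning on acceptance, the sampling error adds at most

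$$(h/\eta)\,\mathbb E\langle b\widetilde u^2/\lambda\rangle\le2h(1+\beta)/\eta\le\eta(\beta+\kappa_0)$$

to (16). Conditioning costs a factor $1/(1-\eta)$ and ensures $s\ge1-4\eta$. The final factor is at most $(1+119\eta)/(1-10\eta)\le1+150\eta$. So Theorem 5 also holds for this version, which needs an expected number $O(|\mathcal D|/h)$ of linear and convex quadratic programs.

## 5. Proof of Theorem 1 and Corollary 2

Take $\eta=\varepsilon/450$ and $h=3/M$, and define the universal constant $c$ by $c\varepsilon^5=a/12$. If $c\varepsilon^5M<1$, no pair satisfies (4), and $\widehat\theta=0$ proves the theorem. Assume from now on that $c\varepsilon^5M\ge1$. Then $(\varnothing,0)$ satisfies (4).

**Observations.** For the $k$th replicate, let $Z_k(\omega)=N^{-1/2}\sum_tX_t^{(k)}\omega(t)$. These Gaussian variables are independent across replicates and across classes $\{\omega,\bar\omega\}$. We attach observations to each class as follows.

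- If $\omega$ is not real, take the $n$ variables $|Z_k(\omega)|^2$, each with weight $2/(nN)$.
- If $\omega$ is real and $n\ge2$, take $(Z_{2k-1}(\omega)^2+Z_{2k}(\omega)^2)/2$ for $k\le\lfloor n/2\rfloor$, each with weight $1/(N\lfloor n/2\rfloor)$.
- If $\omega$ is real and $n=1$, discard it.

These variables are independent exponentials with means $f(\omega)$, and all weights are at most $h$. Each retained class has total weight equal to its cardinality divided by $N$.

View even functions of $\omega$ as vectors on this index set. Then $\langle\cdot\rangle$ is $\operatorname{av}$ with the discarded terms omitted. In particular, $R_*\ge\sigma^2$.

**Models.** For $D\in\mathcal D$, take the largest $m\in\mathcal M$ with $2D_m\le D$. Let $S_D$ be the span of $\{\lambda_{\theta'}:\theta'\in\Theta_m\}$, viewed on the index set. These spaces increase with $D$.

By Cauchy–Schwarz and Parseval, $\max_\omega u(\omega)^2\le D_m\operatorname{av}(u^2)$ on this span. This gives (5) when $n\ge2$. When $n=1$,

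$$\langle u^2\rangle\ge(1-rD_m/N)\operatorname{av}(u^2)\ge\tfrac12\operatorname{av}(u^2),$$

because $rD_m/N\le Dh/6$. So (5) holds in this case too.

**Comparison point.** Let $(m,\theta')$ satisfy (4). Let $D_0$ be the least power of two with $D_0\ge2D_m$, so that $D_0<4D_m$. The discarded mass $\alpha=1-\langle\lambda_{\theta'}\rangle$ satisfies

$$0\le\alpha\le D_m/M\le a/12.$$

Thus $v=\lambda_{\theta'}/(1-\alpha)$ is a density with $\|v\|_\infty\le e\rho(\theta')$. By (4),

$$D_0h\log(e\rho(\theta'))\le12D_m\log(e\rho(\theta'))/M\le a.$$

Hence $(D_0,v)\in\mathcal U$. In particular, $\mathcal U$ is nonempty. By (1),

$$R(v)\le(1-\alpha)^{-2}\big(\sigma^2+l(\theta',\theta)\big)\le(1+3\alpha)\big(\sigma^2+l(\theta',\theta)\big).$$

**The estimator and its risk.** On each retained class, let $\widehat\lambda$ be the average of $\widehat u$ over the indices attached to that class. Put $\widehat\lambda=0$ at discarded characters. Then $\widehat\lambda$ is even and nonnegative, with $\operatorname{av}\widehat\lambda=1$. So $\widehat\lambda=\lambda_{\widehat\theta}$ for a unique $\widehat\theta\in\overline{\Theta^+}$. By (1) and Jensen's inequality, $l(\widehat\theta,\theta)\le R(\widehat u)-\sigma^2$.

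With $\varepsilon'=150\eta=\varepsilon/3$, Theorem 5 reads

$$\mathbb ER(\widehat u)\le(1+\varepsilon')R(v)-[\varepsilon'-(1+\varepsilon')\kappa_{D_0}]R_*.$$

The bracket is nonnegative because $\kappa_{D_0}\le\eta$. We may therefore replace $R_*$ by $\sigma^2$, which gives

$$\mathbb E\,l(\widehat\theta,\theta)\le(1+\varepsilon')\big[(1+3\alpha)\,l(\theta',\theta)+(3\alpha+\kappa_{D_0})\sigma^2\big].$$

Here $(1+\varepsilon')(1+3\alpha)\le(1+\varepsilon')^2\le1+\varepsilon$. Also $3\alpha+\kappa_{D_0}\le(3+12K)D_m/M$. This proves (3). ∎

**Proof of Corollary 2.** Part (a) follows from $\rho(\theta')\le D_m$. If (4) holds, part (b) follows from $\sigma^2\le\operatorname{Var}(X_0)$. Otherwise apply (3) with $(\varnothing,0)$, for which $l(0,\theta)=\operatorname{Var}(X_0)-\sigma^2$. This gives

$$\mathbb E\,l(\widehat\theta,\theta)\le2\operatorname{Var}(X_0)+C\varepsilon^{-4}\sigma^2/M.$$

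The failure of (4) means that $1<D_m\log(e\rho(\theta'))/(c\varepsilon^5M)$, and (b) follows. ∎

## 6. Lower bounds

### Proof of Theorem 3

Assume $m\neq\varnothing$. Give the space $E=\{\lambda_\theta-1:\theta\in\Theta_m\}$ the norm $\|u\|^2=\operatorname{av}(u^2)$. Its dimension $d$ satisfies $|m|/2\le d\le N$. Let $W$ be a standard Gaussian vector in $E$. Since $u(\omega)^2\le|m|\,\|u\|^2$ on $E$, we have $\operatorname{Var}W(\omega)\le2d$.

Šidák's inequality [S] states that a centered Gaussian vector $(G_j)$ satisfies $\mathbb P(\max_j|G_j|\le H)\ge\prod_j\mathbb P(|G_j|\le H)$. With $H^2=4d\log(4N/d)$, it gives

$$\mathbb P(\|W\|_\infty\le H)\ge\Big(1-\frac d{2N}\Big)^N\ge e^{-d}.$$

Chernoff's bound gives $\mathbb P(\|W\|^2>10d)\le(10e^{-9})^{d/2}\le e^{-3d}$. So the set

$$\mathcal A=\{u\in E:\|u\|_\infty\le H,\ \|u\|^2\le10d\}$$

has Gaussian measure at least $e^{-d}-e^{-3d}\ge e^{-3d/2}$.

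A ball of radius $e^{-4}\sqrt d$ has volume at most $(2\pi e^{-7})^{d/2}$, and hence Gaussian measure at most $e^{-7d/2}$. A maximal $e^{-4}\sqrt d$-separated subset of $\mathcal A$ therefore has at least $e^{2d}$ points.

To each such point $u$, associate $\lambda=1+tu$, where $t=1/(5\sqrt{nN})$. Since $tH\le\frac25\sqrt{4/e}<\frac12$, we have $1/2\le\lambda\le3/2$. The Kullback–Leibler divergence of the corresponding law of the sample from its law at $\theta=0$ is

$$\frac{nN}2\operatorname{av}\Big(\frac1\lambda-1+\log\lambda\Big)\le\frac{nN}2\operatorname{av}\frac{(\lambda-1)^2}\lambda\le nNt^2\|u\|^2\le0.4\,d.$$

By Fano's inequality, every rule for identifying $u$ has average error probability at least

$$1-\frac{0.4d+\log2}{2d}\ge0.4.$$

When the nearest-point rule based on $\lambda_{\widehat\theta}$ errs, $\|\lambda_{\widehat\theta}-\lambda\|\ge te^{-4}\sqrt d/2$. Finally, $l(\widehat\theta,\theta)\ge\frac23\sigma^2\|\lambda_{\widehat\theta}-\lambda\|^2$. The maximal risk is thus at least a universal constant times $\sigma^2d/(nN)$. ∎

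### Proof of Proposition 4

For $0<\tau\le1$, let $\theta_\tau$ equal $(1-\tau)/4$ on the four nearest neighbors and $0$ elsewhere. At the trivial character $\omega_0$ we have $\lambda_{\theta_\tau}(\omega_0)=\tau$. At every other character, $\lambda_{\theta_\tau}$ has a positive limit as $\tau\to0$. So the Lebesgue density $p_\tau$ of $X$ satisfies $\tau^{-1/2}p_\tau(x)\to p_*(x)>0$ for every $x$.

Keep only the term $\omega_0$ in (1). Fatou's lemma gives

$$\liminf_{\tau\to0}\ \tau^{1/2}\,\mathbb E_{\theta_\tau}l(\widehat\theta,\theta_\tau)\ge\frac1N\int\lambda_{\widehat\theta(x)}(\omega_0)^2\,p_*(x)\,dx.$$

For a randomized estimator, integrate also over the randomization. Bounded risk therefore forces $\lambda_{\widehat\theta}(\omega_0)=0$ almost everywhere, and hence almost surely under every $\theta\in\Theta^+$.

This says that $\sum_t\widehat\theta(t)=1$. At $\theta=0$ the loss is $\sum_t\widehat\theta(t)^2$, so Cauchy–Schwarz proves (a).

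For (b), suppose the maximal risk is finite. Then again $\lambda_{\widehat\theta}(\omega_0)=0$ almost surely. Choose $\theta$ with $\lambda_\theta(\omega)=\tau$ for $\omega\ne\omega_0$, and $\lambda_\theta(\omega_0)=N-(N-1)\tau$. Almost surely,

$$l(\widehat\theta,\theta)=\tau^{-1}\operatorname{av}(\lambda_{\widehat\theta}^2)-1\ge\tau^{-1}-1.$$

Letting $\tau\to0$ gives a contradiction. ∎
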